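\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Gromov--Witten classes on Hurwitz spaces via cyclic covers}
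\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We restrict the cusp forms that the Gromov--Witten classes of an arbitrary smooth projective variety can detect, in any genus, along Hurwitz spaces of covers of genus-one curves: a form of weight $w$ is detected only if more than $w$ marked fibers carry insertions of odd total degree. This follows from a genus-one theorem for all smooth projective Deligne--Mumford stacks. The proof rests on a congruence obtained by localization on cyclic covers of the source curve.
\end{abstract}

\maketitle

\section{Introduction}

The virtual class of the space of stable maps to a smooth projective variety $X$ produces cohomology classes
\[
\Omega^X_{g,n,\beta}(\alpha_1,\dots,\alpha_n)\in H^*(\M_{g,n};\Q),\qquad \alpha_i\in H^*(X;\Q).
\]
A GIT quotient has one such system for each stability parameter of quasimap theory. The wall-crossing theorems of Ciocan-Fontanine--Kim \cite{CFK}, Clader--Janda--Ruan \cite{CJR}, and Zhou \cite{Zhou} express all of them through stable maps, but do not say which classes on $\M_{g,n}$ arise. The expected answer goes back to Levine and Pandharipande:

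\begin{conjecture}[See \cite{LP,ABPZ,MR}]\label{conj}
The Gromov--Witten classes of every smooth projective variety are tautological.
\end{conjecture}

This is known for targets with semisimple quantum cohomology \cite{Teleman}, for curves \cite{Janda}, for complete intersections in projective space \cite{ABPZ}, and for varieties that degenerate into pieces where it holds \cite{MR}. Each of these proofs uses special features of the target.

The conjecture predicts that Gromov--Witten classes of odd degree vanish. The basic odd classes come from modular forms: a cusp form of weight $w$ for $\SL_2(\Z)$ is a holomorphic $(w-1)$-form on $\M_{1,w-1}$. The axioms of a cohomological field theory do not exclude these classes \cite{PZ}. They reach every genus through the Hurwitz spaces $H$ of covers of $b$-pointed genus-one curves, with their source and target maps
\[
\M_{g,n}\xleftarrow{\ s\ }H\xrightarrow{\ t\ }\M_{1,b}.
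\]
The same spaces supply the non-tautological cycles of Graber--Pandharipande \cite{GP} and Lian \cite{Lian}. Call a marked fiber of the cover \emph{odd} if the insertions at its points have odd total degree. Our main result holds with no assumption on the target.

\begin{theorem}\label{thm:1}
(See Theorem \ref{thm:main}.) For every smooth projective variety $X$ and in every genus, the class $t_*s^*\Omega^X_{g,n,\beta}(\alpha_1,\dots,\alpha_n)$ involves no cusp form of weight $w$ unless more than $w$ marked fibers are odd. In particular, it is tautological if at most twelve fibers are odd.
\end{theorem}

We deduce this from the corresponding statement for the genus-one classes of an arbitrary smooth projective Deligne--Mumford stack (Theorem \ref{thm:stack}). These results fall short of Conjecture \ref{conj}. In higher genus they test a class only against Hurwitz correspondences, and even in genus one we cannot remove the condition on odd insertions; see Remark \ref{rem:limit}.

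As in \cite{CJR}, we place the moduli space of interest among the fixed loci of a larger space and play its contribution against a constraint on the total. There, the group is $\C^*$ and the constraint is Laurent polynomiality in the equivariant parameter. Here, the group is a finite $p$-group, the fixed loci parameterize unramified $p$-fold covers of the source, and the constraint is the integrality of a $K$-theoretic index. The resulting congruence ties the cusp forms in a given class to cusp forms of weight about $p$ or more. For large $p$, the latter cannot occur, because their Galois representations cannot be built from the cohomology of the target.

\subsection{Related work}
The use of a cyclic group to produce Adams operations in a Riemann--Roch formula is due to Nori \cite{Nori}, building on Atiyah's power operations \cite{Atiyah}. In genus zero, cyclic covers of the source play this role in the work of Givental--Tonita \cite{GT} and in the quantum Adams operations of Bai--Lee \cite{BL}. The passage from higher genus to a symmetric product is Costello's \cite{Costello}. For the cohomology of $\M_{1,n}$ we rely on Petersen \cite{Petersen}; see also Canning--Larson--Payne \cite{CLP}.

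\subsection{Plan of the paper}
Section \ref{sec:defs} states the theorems precisely and reduces the first to the second. Section \ref{sec:covers} introduces the larger moduli space and computes the contributions of its fixed loci. Section \ref{sec:modular} contains two lemmas on the cohomology of the modular group. Section \ref{sec:proof} combines these ingredients.

\section{Definitions and setup}\label{sec:defs}

\subsection{Gromov--Witten classes}
Let $\X$ be a smooth proper Deligne--Mumford stack over $\C$ with projective coarse space $|\X|$. It is a quotient stack \cite{Kresch}. Let $I$ be the coarse space of its inertia stack, a projective variety with quotient singularities. An \emph{insertion} is a homogeneous class in $H^*(I;\Q)$. Its parity is that of its ordinary degree, with no age shift.

For $\beta\in H_2(|\X|;\Z)$, let $\M_{g,n}(\X,\beta)$ be the stack of twisted stable maps \cite{AGV}. The class $\Omega^\X_{g,n,\beta}(\alpha_1,\dots,\alpha_n)$ is the pushforward to $\M_{g,n}$ of
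\[
\prod_{i=1}^n\ev_i^*\alpha_i\cap[\M_{g,n}(\X,\beta)]^{\vir}.
\]

\subsection{Cohomology in genus one}
The \emph{level-$k$ part} of the cohomology of a smooth proper Deligne--Mumford stack is the sum of the spaces $H^{a,b}$ with $|a-b|=k$. A class has \emph{level at most $l$} if its level-$k$ part vanishes for all $k>l$. On $\M_{1,n}$, cusp forms of weight $w$ account for the part of level $w-1$, in the following well-known sense.

\begin{lemma}\label{lem:genusone}
The even cohomology of $\M_{1,n}$ is tautological. For $k>0$, the level-$k$ part vanishes unless $k$ is odd and $k\geq 11$. It is spanned by Gysin images of level-$k$ classes on separating boundary divisors, and by pullbacks of classes of type $(k,0)$ or $(0,k)$ under forgetful maps $\M_{1,n}\to\M_{1,k}$.
\end{lemma}

\begin{proof}
The first assertion is Petersen's theorem \cite{Petersen}. By \cite{Hodge}, the kernel of restriction to $\mathcal M_{1,n}$ is spanned by Gysin images, and the non-separating divisor contributes nothing in odd degree. The image of restriction is also the image of the lowest-weight cohomology of the $(n-1)$st power of the universal elliptic curve. In odd degree, this is the parabolic cohomology
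\[
H^1_!\big(\mathcal M_{1,1},(\Q\oplus V_\Q\oplus\Q(-1))^{\otimes(n-1)}\big),
\]
where $V$ is the first cohomology of the fiber. Summands involving a point class, or the invariant tensor in $V\otimes V$, lie in the ideal of the divisors $x_i=0$ and $x_i=x_{i'}$. They therefore vanish on $\mathcal M_{1,n}$. The remaining summands are copies of $H^1_!(\mathcal M_{1,1},\Sym^{k-1}V_\Q)$ pulled back from $\mathcal M_{1,k}$. By Eichler--Shimura theory, these are spanned by the cusp forms of weight $k+1$ and their conjugates.
\end{proof}

\subsection{The main theorems}
Fix $d,b\geq1$ and partitions $\mu^1,\dots,\mu^b$ of $d$, with $n$ parts in total. Let $H$ be the stack of connected degree-$d$ admissible covers $\widetilde C\to C$ of stable $b$-pointed genus-one curves, with profile $\mu^i$ over the $i$th marking and with the $n$ preimages of the markings labeled. We use the smooth model given by twisted stable maps to $BS_d$ \cite{ACV}. Let $g$ be the genus of $\widetilde C$, and let $s$ and $t$ be the source and target maps.

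\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety, and let $\alpha_1,\dots,\alpha_n$ be insertions for which $N$ marked fibers are odd. Then $t_*s^*\Omega^X_{g,n,\beta}(\alpha_1,\dots,\alpha_n)$ has level at most $\max(N-2,0)$.
\end{theorem}

\begin{theorem}\label{thm:stack}
Let $\X$ be as above, and suppose that $N$ of the insertions $\alpha_1,\dots,\alpha_n$ are odd. Then $\Omega^\X_{1,n,\beta}(\alpha_1,\dots,\alpha_n)$ has level at most $\max(N-2,0)$.
\end{theorem}

By Lemma \ref{lem:genusone}, the class in either theorem is tautological when $N\le12$. Theorem \ref{thm:main} allows any number of odd insertions, since only the parity of each fiber matters.

\subsection{Symmetric products}

\begin{lemma}\label{lem:sym}
Theorem \ref{thm:stack} implies Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
Put $\X=[X^d/S_d]$. A twisted stable map to $\X$ consists of a degree-$d$ cover $\widetilde C\to C$ of a prestable curve and a map $f\colon\widetilde C\to X$. Let $M_H$ be the stack of those with $f_*[\widetilde C]=\beta$ whose cover is connected, has profiles $\mu^i$, and is labeled as in $H$. We first show that
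\begin{equation}\label{eq:costello}
M_H\longrightarrow H\times_{\M_{g,n}}\M_{g,n}(X,\beta)
\quad\text{pushes $[M_H]^\vir$ to }s^![\M_{g,n}(X,\beta)]^\vir.
\end{equation}

Following \cite{Costello}, let $\mathfrak M$ be the smooth Artin stack of $n$-pointed genus-$g$ prestable curves whose components carry nonnegative degrees with sum $\deg\beta$, such that components of degree zero are stable. Let $\mathfrak H$ be the analogous smooth stack of twisted covers. Here the degrees sit on $\widetilde C$, and a component of $C$ must be stable if its preimage has degree zero. Contracting unstable degree-zero components of $\widetilde C$ defines $\mathfrak H\to\mathfrak M$, and
\[
M_H=\mathfrak H\times_{\mathfrak M}\M_{g,n}(X,\beta),
\]
compatibly with the relative obstruction theories.

Stabilization $\mathfrak M\to\M_{g,n}$ is flat, so $s^![\mathfrak M]=[\mathfrak P]$ for $\mathfrak P=H\times_{\M_{g,n}}\mathfrak M$. The map $\mathfrak H\to\mathfrak P$ is an isomorphism between the dense loci of smooth curves. It is also proper and of Deligne--Mumford type. Indeed, after multiplying all degrees by a large integer, $\mathfrak M$ has a smooth cover by unobstructed stable maps to a projective space, and over this cover the assertion follows from the properness of twisted stable maps. Costello's pushforward formula \cite{Costello,HW} now gives \eqref{eq:costello}.

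Thus the class in Theorem \ref{thm:main} is the pushforward of $\prod\ev_i^*\alpha_i\cap[M_H]^\vir$ to $\M_{1,b}$. Summing over labelings replaces the insertions in the $i$th fiber by their symmetrization. This is an insertion on the component $X^{\ell(\mu^i)}/\Aut(\mu^i)$ of $I$, with the parity of that fiber. The class $f_*[\widetilde C]$ is determined, by transfer, by the curve class in $|\X|$. We therefore obtain the contribution of connected covers to a finite sum of genus-one classes of $\X$ with $N$ odd insertions.

To isolate the connected covers, let $K\subset S_d$ be a subgroup. The stack of twisted stable maps to $[X^d/K]$ is finite \'etale over that of $\X$, with the pulled-back virtual class. Its degree over covers with monodromy group $G$ is $|(S_d/K)^G|$. As $K$ varies, these functions of $G$ span all functions on conjugacy classes of subgroups, by triangularity. In particular they span the indicator function of transitive subgroups. Hence our class is a linear combination of genus-one classes of the stacks $[X^d/K]$, each with $N$ odd insertions.
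\end{proof}

\section{Cyclic covers}\label{sec:covers}

Fix $\X$, $\beta$, and insertions $\alpha_i\in H^{r_i}(I_i;\Q)$ for $1\le i\le n$, where each $I_i$ is a connected component of $I$. Let $D$ be the virtual dimension of the corresponding part of $\M_{1,n}(\X,\beta)$. Fix an odd integer $k=j+1$ with $11\le k\le n$, and assume that
\begin{equation}\label{eq:degree}
r_1+\dots+r_n=2D-k.
\end{equation}
This says that the pushforward of the Gromov--Witten class to $\M_{1,k}$ has degree $k$. Let $O=\{i: r_i\text{ is odd}\}$. Then $N=|O|$ is odd.

\subsection{Definition of the moduli spaces}
Let $\Gamma=\Gamma(3)$, a free group. Let $E\to B$ be the universal elliptic curve over the associated open modular curve; products of $E$ are taken over $B$. Fix a base point $o\in B$, write $E_o=\C/(\Z+\Z\tau)$ with coordinate $x+y\tau$, and set
\[
V=H^1(E_o;\Z),\qquad v=dx,\qquad v'=dy.
\]
We also view elements of $V$ as homomorphisms $E_o\to S^1=\R/\Z$. Let $\PPP$ be the $\Gamma$-module of homogeneous polynomials of degree $j$ on $V$ with integer coefficients.

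Let $M$ be the stack of genus-one twisted stable maps of class $\beta$, with $i$th marking in $I_i$, that have a smooth genus-one component, together with a level-$3$ structure on its Jacobian. We call this component the \emph{core}. The stack $M$ is proper over $B$. Contracting the rational trees sends the markings to points $x_i$ of the core, and $(x_i-x_1)_{2\le i\le k}$ defines a map $M\to E^j$.

A finite-index subgroup of $\Gamma$ has no invariants in an odd tensor power of $V$. Hence
\[
H^{\rm odd}(E^j;\Q)=H^1\big(\Gamma,H^{\rm even}(E_o^j;\Q)\big).
\]
Pushing $\prod\ev_i^*\alpha_i\cap[M]^\vir$ forward to $E^j$ and pairing on the fiber with $j$th tensor powers of elements of $V$ yields a class
\[
F\in H^1(\Gamma,\PPP\otimes\Q).
\]
After replacing the $\alpha_i$ by multiples, we may assume that $F$ is represented by a cocycle $c\colon\Gamma\to\PPP$, and that $\alpha_i=\ch(\kappa_i)$ for topological classes $\kappa_i\in K^{r_i}(I_i)$.

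Now let $p\equiv1\pmod 3$ be a prime that is large in terms of all these data, and let $\zeta=e^{2\pi\sqrt{-1}/p}$. Define $M'$ in the same way as $M$, but with curve class $p\beta$ and with $pn$ markings $(i,l)$, where $l\in\Z/p$ and the marking $(i,l)$ maps to $I_i$. The group $A=(\Z/p)^n$ acts on $M'$ by shifting labels. Put
\[
Y=\prod_{i=1}^n I_i^p,\qquad T=\prod_{i\in O}(E^p/E)\times E^j,
\]
where $E$ sits diagonally in $E^p$ and $A$ acts trivially on $E^j$. There is a proper $A$-equivariant map $(\ev,q)\colon M'\to Y\times T$, with
\[
q=\Big(\big((x_{i,l})_{l}\big)_{i\in O},\ \big({\textstyle\sum_l}(x_{i,l}-x_{1,l})\big)_{2\le i\le k}\Big).
\]

\subsection{Equivariant insertions}\label{sec:insertions}
For a group element $a$, write $\ch_a$ for the Chern character of the restriction to the $a$-fixed locus, with eigenbundles weighted by their eigenvalues. We need three equivariant classes.

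\subsubsection{A class on $Y$}
If $r_i$ is even, let $\xi_i=\kappa_i^{\boxtimes p}\in K^0_{\Z/p}(I_i^p)$. The trace of a generator on a $p$th tensor power is the Adams operation $\Psi^p$ \cite{Atiyah}. So, for $a\neq0$,
\begin{equation}\label{eq:even}
\ch_a\xi_i=p^{r_i/2}\alpha_i.
\end{equation}

If $r_i$ is odd, view $\kappa_i$ as a compactly supported class on $I_i\times\R$. Write $\R^p=\R\oplus U$, with $U$ the reduced regular representation. Choose an invariant complex structure on $U$, and let $\mathrm{Th}$ be its Thom class. Define $\xi_i\in K^1_{\Z/p}(I_i^p)$ by $\kappa_i^{\boxtimes p}=\xi_i\cdot\mathrm{Th}$. With $e_a=\ch_a\mathrm{Th}\in\Q(\zeta)$, we get for $a\ne0$
\begin{equation}\label{eq:odd}
e_a\ch_a\xi_i=p^{(r_i+1)/2}\alpha_i.
\end{equation}
Set $\xi=\xi_1\boxtimes\dots\boxtimes\xi_n\in K^1_A(Y)$.

\subsubsection{A class on the fiber $T_o$}
The fixed points of $\Z/p$ on the torus $(S^1)^p/S^1$ are the points $(lm/p)_l$ for $m\in\Z/p$. Each has tangent representation $U$. Let $\delta\in K^0_{\Z/p}((S^1)^p/S^1)$ be the Thom class at the point $m=1$, extended by zero. For $a\neq0$, the function $\ch_a\delta$ equals $e_a$ at this point and vanishes at the other fixed points.

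Let $\delta_{v,i}$ and $\delta_{v',i}$ be the pullbacks of $\delta$ by $v$ and $v'$ to the $i$th factor $E_o^p/E_o$ of $T_o$. Let $\omega\in K^0(E_o^j)$ be the pullback by $v$ of the point class of $(S^1)^j$, so that $\ch\omega=v^{\otimes j}$. Choose $i_0\in O$ and set
\[
\eta=(\delta_{v,i_0}-\delta_{v',i_0})\cdot\prod_{i\in O\setminus\{i_0\}}\delta_{v,i}\cdot\omega\ \in K^0_A(T_o).
\]
The ordinary Chern character $\ch\delta_{v,i}$ is an equivariant polynomial of degree $p-1$ in $v$. Hence $\ch\eta$ lies in an equivariant image of $\Sym^{p-1}V_\Q\otimes\Sym^{(N-1)(p-1)+j}V_\Q$. Since $N$ is odd, the Clebsch--Gordan rule shows that
\begin{equation}\label{eq:large}
\text{$\ch\eta$ lies in a sum of representations $\Sym^lV_\Q$ with $l\ge p-1-j$.}
\end{equation}

\subsubsection{A class on $M'$}
The last class removes the contributions of automorphisms of points of $M$. Let $\mathcal V$ be a vector bundle on $\X$ on which all stabilizers act faithfully, and let $\OO(1)$ be ample on $|\X|$. On the source of a twisted stable map $f$, consider
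\[
\mathcal G=(\OO\oplus f^*\mathcal V)\otimes(\omega_{\log}\otimes f^*\OO(3))^{\otimes e}.
\]
For large $e$, the class $W=R\pi_*\mathcal G$ is a vector bundle on $M$, of constant rank $r$ by Riemann--Roch.

Automorphisms act faithfully on $W$. Indeed, one that acts trivially is the identity on the coarse curve, by the first summand, and is then trivial on the non-stacky locus, by the second. At a twisted node, its values on the two branches differ by the image of the ghost automorphism in the stabilizer group of $\X$. Since $f$ is representable, the ghost automorphism is trivial too.

Thus the traces on $W$ of nontrivial automorphisms form a finite Galois-stable set of algebraic integers, not containing $r$. Choose $\Phi\in\Z[z]$ that vanishes on this set to order greater than $\dim M$ and has $\Phi(r)\neq0$. This choice does not depend on $p$. Let $W'=R\pi_*\mathcal G$ on $M'$, and set
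\[
\theta=\frac{\Psi^p(W')-(W')^p}{p},\qquad u=\Phi(\theta).
\]
Here $\theta$ denotes the usual integral polynomial in the $\lambda$-operations. In particular, $u$ is an integral $A$-equivariant algebraic class.

\subsection{The index}
For $a\in A$, let $M'^a$ be the stack of points of $M'$ equipped with an automorphism $\sigma$ that permutes the markings by $a$. It carries a virtual class, a virtual tangent complex $\mathbb T$, and a virtual normal bundle $\mathcal N$. Define
\begin{equation}\label{eq:za}
z_a=q_*\left(\ev^*(\ch_a\xi)\cdot\frac{\ch_a(u)\td(\mathbb T)}{\ch_a\lambda_{-1}(\mathcal N^\vee)}\cap[M'^a]^\vir\right).
\end{equation}
This lies in $H^{\rm odd}(T^a;\C)=H^1(\Gamma,H^{\rm even}(T_o^a;\C))$.

\begin{lemma}\label{lem:index}
The classes $z_a$ are represented by cocycles $c_a$ with coefficients in $\Q(\zeta)$ such that
\[
\frac1{p^n}\sum_{a\in A}\int_{T_o^a}c_a(\gamma)\,\ch_a\eta\ \in\ \Z\qquad\text{for all }\gamma\in\Gamma.
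\]
\end{lemma}

\begin{proof}
Embed $Y$ equivariantly in a projective space, and extend $\xi$ to an invariant neighborhood. Resolve the algebraic class $(\ev,q)_*(u\otimes\OO^\vir)$ by equivariant complexes of bundles that are exact off $Y\times T$. Multiplying by $\xi$ and pushing forward gives a topological class $Z\in K^1_A(T)$.

Since $B$ is an open curve, the eigenbundles of the tangent bundle of $T$ along $T^a$ have vanishing rational Chern classes. So $\td(T^a)=1$, and $\epsilon_a=\ch_a\lambda_{-1}(N^\vee_{T^a/T})$ is a nonzero constant. The Lefschetz--Riemann--Roch theorem gives
\[
\ch_aZ=\epsilon_az_a.
\]
In detail, \cite{BFQ} expresses $\ch_aZ/\epsilon_a$ through the Riemann--Roch class of $(\ev,q)_*(u\otimes\OO^\vir)$ on $(Y\times T)^a$. The Riemann--Roch transformation to the inertia stack commutes with proper pushforward \cite{Toen}. On $[M'/A]$, which is a quotient stack with quasi-projective coarse space \cite{AGOT}, it sends $u\otimes\OO^\vir$ to the algebraic part of the integrand in \eqref{eq:za} \cite[Corollary 1.4]{RS}.

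The group $\Z/p$ acts freely on the nonzero elements of $H_1(E_o^p/E_o;\Z)$. The equivariant $K$-groups of a torus with such an action are torsion-free \cite{DL}. By the K\"unneth formula, so is $K^*_A(T_o)$, which therefore embeds in $\bigoplus_aH^*(T_o^a;\Q(\zeta))$. It follows that $K^1_A(T_o)^\Gamma=0$. As $B$ is homotopy equivalent to a graph, we obtain
\[
K^1_A(T)=H^1(\Gamma,K^0_A(T_o)).
\]
Represent $Z$ by a cocycle $\widetilde c$, and put $c_a=\epsilon_a^{-1}\ch_a\widetilde c$. By the equivariant index theorem, the sum in the statement is the multiplicity of the trivial representation in the index of $\widetilde c(\gamma)\cdot\eta$ on $T_o$.
\end{proof}

\subsection{Fixed loci}
At a point of $M'^a$, the automorphism $\sigma$ preserves the level structure. It therefore acts on the core as translation by a point $P$, with
\begin{equation}\label{eq:translate}
x_{i,l+a_i}=x_{i,l}+P.
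\end{equation}
In particular $pP=0$, and $P=0$ if any $a_i$ vanishes.

Let $B_1\to B$ be the cover parameterizing points $P$ of order $p$. Let $\phi\colon E\to E/\langle P\rangle$ be the quotient isogeny and $\widehat\phi$ its dual. Let $M_1$ be the pullback of $M$ along the map $B_1\to B$ that classifies $E/\langle P\rangle$.

\begin{lemma}\label{lem:fixed}
Suppose all $a_i$ are nonzero.
\begin{enumerate}
\item The open and closed substack of $M'^a$ on which $P\ne0$ and $\sigma^p=1$ is finite \'etale of degree $p^{n-1}$ over $M_1$, with the pulled-back obstruction theory. On it, $\ch_a(u)$ has constant term $\Phi(r)$.
\item The components on which $P\ne0$ and $\sigma^p\ne1$ do not contribute to $z_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P\neq0$ and $\sigma^p=1$, then $\sigma$ generates a free action on the source $\mathcal C'$. The map descends to a twisted stable map on the quotient $\mathcal C$. Its class is $\beta$, since $H_2(|\X|;\Z)$ has no $p$-torsion. Conversely, $\mathcal C'$ is recovered from a point of $M_1$ by pulling back the cover of the core defined by $\phi$. There are $p^n$ labelings that satisfy \eqref{eq:translate}, and the deck group permutes them freely. The $\sigma$-invariant deformations and obstructions are those of the quotient. This proves the first assertion of (1).

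Now assume only that $P\ne0$. The rational trees are permuted in orbits of length $p$, so each has degree at most $\deg\beta$. An automorphism that fixes the markings and the level structure fixes the core pointwise. Hence the primes dividing its order are bounded in terms of $\beta$ and the stabilizers of $\X$. As $p$ is large, we can write $\sigma=\sigma_0h$ with commuting factors, where $\sigma_0$ has order $p$ and $h$ has order prime to $p$ and fixes the markings. Then $h$ descends to an automorphism of the quotient by $\sigma_0$, of the same order.

The direct image of $\OO_{\mathcal C'}$ on $\mathcal C$ is $\bigoplus_{m\in\Z/p}L^m$, where $L$ is a $p$-torsion line bundle pulled back from the core and $\sigma_0$ acts on $L^m$ by $\zeta^m$. Since $h$ acts trivially on the core and on $L$, the character of $h$ on $\chi(\mathcal C,\mathcal G\otimes L^m)$ is independent of $m$. Therefore
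\[
\tr(\sigma|W')=0,\qquad \tr(\sigma^p|W')=p\tr(h^p|W),\qquad\tr(\sigma|\theta)=\tr(h^p|W).
\]
If $h=1$, the last trace is $r$. Otherwise it is a zero of $\Phi$ of order greater than the dimension of the component, so $\ch_a(u)$ vanishes there.
\end{proof}

\subsection{Localization contributions}
Let $\Lambda\subset E_o[p]$ be a subgroup of order $p$. Identify $H^1(E_o/\Lambda;\Z)$ with $V$ by a path in $B$. For $\gamma\in\Gamma(3p)$, let $\gamma_\Lambda\in\Gamma$ be the monodromy of $E/\Lambda$ along $\gamma$, and put
\[
F_\Lambda(\gamma)=c(\gamma_\Lambda)(\widehat\phi^*v)\in\Z.
\]

\begin{lemma}\label{lem:contribution}
Suppose all $a_i$ are nonzero, and let $P$ generate $\Lambda$. Consider the component of $T_o^a$ whose $i$th coordinate is $(la_i^{-1}P)_l$ for each $i\in O$. On this component, the pairing of $z_a$ with $\big(\prod_{i\in O}e_{a_i}\big)v^{\otimes j}$ is represented on $\Gamma(3p)$ by
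\[
\pm\,\Phi(r)\,p^{\,n-1+(N-k)/2}\,F_\Lambda(\gamma),
\]
with a sign independent of $a$ and $P$.
\end{lemma}

\begin{proof}
Only the locus in Lemma \ref{lem:fixed}(1) contributes. Because $\mathcal C'\to\mathcal C$ is \'etale, the $\zeta^m$-eigenpart of the virtual tangent complex of $M'$ is
\[
R\pi_*\Big(\big(f^*T_\X-R\mathcal Hom(\Omega_{\mathcal C}(\textstyle\sum_i x_i),\OO)\big)\otimes L^m\Big).
\]
Push forward first to the family of cores, where $\ch L=1$, and apply Grothendieck--Riemann--Roch. We find that all $p$ eigenparts have the same Chern character as $\mathbb T$, which has rank $D$. Since $\prod_{m=1}^{p-1}(1-\zeta^m)=p$, it follows that
\[
\frac{\ch_a(u)\td(\mathbb T)}{\ch_a\lambda_{-1}(\mathcal N^\vee)}=\Phi(r)\,p^{-D}+\text{terms of positive degree}.
\]
Pairing with $v^{\otimes j}$ sees only the degree-$k$ part of $z_a$. By \eqref{eq:degree}, the terms of positive degree do not contribute to it.

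By \eqref{eq:even} and \eqref{eq:odd}, the insertions together with the factors $e_{a_i}$ give
\[
p^{(r_1+\dots+r_n+N)/2}\prod_i\ev_i^*\alpha_i=p^{D+(N-k)/2}\prod_i\ev_i^*\alpha_i.
\]
Finally, $\sum_l(x_{i,l}-x_{1,l})=p(x_{i,0}-x_{1,0})$ is the image under $\widehat\phi$ of the difference of the corresponding markings on the quotient. So $v^{\otimes j}$ pulls back to $(\widehat\phi^*v)^{\otimes j}$. Multiplying by the degree $p^{n-1}$ over $M_1$ gives the formula.
\end{proof}

\section{The modular curve}\label{sec:modular}

The first lemma of this section disposes of the terms of the index in which $a$ acts trivially on $T$. The second converts the resulting congruence into a divisibility statement for $F$.

\begin{lemma}\label{lem:galois}
There is an integer $l_0$, depending only on $\X$, with the following property. Let $m,m'\ge0$, let $Z$ be an $\SL_2(\Z/3)$-invariant algebraic cycle class on $I^m\times E^{m'}$, and let $\alpha\in H^*(I^m;\C)$. Then the component of $Z_*\alpha$ in $H^1(\Gamma,H^*(E_o^{m'};\C))$ has zero $\Sym^lV$-isotypic part for every $l\geq l_0$.
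\end{lemma}

\begin{proof}
We may assume that $Z$ has rational coefficients and pure dimension. Fix a prime $\ell$ and a finitely generated field $K\subset\C$ over which $I$ is defined. Let $\mathfrak g$ be the Lie algebra of the Zariski closure of the image of $\mathrm{Gal}(\overline K/K)$ acting on $H^*(I;\overline\Q_\ell)\oplus\overline\Q_\ell(1)$. It does not change under finitely generated extensions of $K$. So we may assume that $Z$ is defined over $K$, and then $Z_*$ is Galois-equivariant up to a Tate twist.

Suppose the isotypic part in question is nonzero for some $l>0$. By invariance, we obtain a nonzero equivariant map from a Tate twist of $H^*(I)^{\otimes m}$ to $H^1(\mathcal M_{1,1},\Sym^lV)$. The cohomology of $I$ is pure, so the image is pure of weight $l+1$. The Eisenstein quotient has weight $2l+2$, so the image lies in the parabolic cohomology. It therefore has as a constituent the two-dimensional representation $\rho_f$ of a level-one cuspidal eigenform $f$ of weight $l+2$ \cite{Deligne}.

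On every open subgroup of $\mathrm{Gal}(\overline\Q/\Q)$, the Zariski closure of the image of $\rho_f$ contains $\SL_2$ \cite{Ribet}. Thus $\rho_f$ induces a surjection $\mathfrak g\to\mathfrak{pgl}_2$. Its kernel determines the trace-zero adjoint representation of $\rho_f$ on an open subgroup. This in turn determines $l$, since its Hodge--Tate weights are $0$ and $\pm(l+1)$ \cite{Faltings}. A finite-dimensional Lie algebra has only finitely many ideals with simple quotient, so only finitely many $l$ occur.
\end{proof}

\begin{lemma}\label{lem:congruence}
Let $p\geq j+4$ and $\nu\ge1$. If $c(\gamma)(v)\equiv0\pmod p$ for all $\gamma\in\Gamma(3p^\nu)$, then the class of $c$ in $H^1(\Gamma,\PPP)$ is divisible by $p$.
\end{lemma}

\begin{proof}
The reduction of $c$ restricts to a $\Gamma$-equivariant homomorphism $\Gamma(3p)\to\PPP/p$. The group $\Gamma$ surjects onto $\SL_2(\F_p)$ and normalizes $\Gamma(3p^\nu)$. So for $\gamma\in\Gamma(3p^\nu)$, the polynomial $c(\gamma)$ vanishes at every point of $V/p$. As $j<p$, it is zero modulo $p$.

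The quotient $\Gamma(3p)/\Gamma(3p^\nu)$ has an invariant filtration with graded pieces $\mathfrak{sl}_2(\F_p)$, whereas $\PPP/p$ is irreducible of dimension $j+1>3$. Hence the homomorphism is zero, and $c$ modulo $p$ is inflated from $\SL_2(\F_p)$.

It remains to see that $H^1(\SL_2(\F_p),\PPP/p)=0$. This group injects into the torus-invariant part of the cohomology of the upper unipotent subgroup. That cohomology is one-dimensional, and the torus acts on it with weight $\pm(j+2)$, which is not divisible by $p-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lem:sym}, it suffices to prove Theorem \ref{thm:stack}. We first show that the class $F$ vanishes, and then argue by induction on the number of markings.

\subsection{The congruence}

\begin{proposition}\label{prop:key}
In the setting of Section \ref{sec:covers}, if $N\le k$, then $F=0$.
\end{proposition}

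\begin{proof}
We evaluate the integer of Lemma \ref{lem:index} for $\gamma\in\Gamma(3p^\nu)$, with $p$ fixed and $\nu$ large. Such $\gamma$ preserve the components of every $T_o^a$, and their action on cohomology tends $p$-adically to the identity as $\nu\to\infty$. So any fixed coboundary with coefficients in $\Q(\zeta)$ makes a $p$-integral contribution once $\nu$ is large. We may therefore change the $c_a$ by coboundaries. There are three kinds of $a$.

First, suppose that $a_i=0$ for all $i\in O$. Then $T^a=T$ and $\ch_a\eta=\ch\eta$. By \eqref{eq:za}, the class $z_a$ is the image of $\ch_a\xi$ under an algebraic cycle class on $Y^a\times T$. This cycle class is invariant under change of level structure, and $Y^a$ is a component of a power of $I$. For $p\geq l_0+j+1$, Lemma \ref{lem:galois} and \eqref{eq:large} show that the part of $c_a$ that pairs with $\ch\eta$ is a coboundary.

Second, suppose that $a_i\ne0$ for some $i\in O$, but that another entry of $a$ vanishes. Then $P=0$ on all of $M'^a$. By \eqref{eq:translate}, the $i$th coordinate of $q$ is zero, and $\ch_a\eta$ vanishes there. Again there is no contribution.

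Third, suppose that all entries of $a$ are nonzero. The locus $P=0$ contributes nothing, for the reason just given. For $P\neq0$, the factor $\ch_a\delta_{v,i}$ equals $e_{a_i}$ if $v(P)=a_i/p$, and vanishes otherwise. Thus it selects one value of $a_i$ if $v(P)\neq0$, and none if $v(P)=0$. The same holds for $v'$. Each $a_i$ with $i\notin O$ has $p-1$ possible values. After summing over $a$, the point $P$ contributes the quantity in Lemma \ref{lem:contribution} multiplied by
\[
(p-1)^{n-N}\big(\mathbf 1_{v(P)\ne0}-\mathbf 1_{v'(P)\ne0}\big)\prod_{i\in O\setminus\{i_0\}}\mathbf 1_{v(P)\neq0}.
\]
This vanishes unless $P$ lies in $\Lambda=\langle1/p\rangle$ or in $\Lambda'=\langle\tau/p\rangle$.

Set $\varepsilon=1$ if $N=1$, and $\varepsilon=0$ otherwise. We conclude that
\begin{equation}\label{eq:total}
\Phi(r)\,(p-1)^{n-N+1}\;p^{(N-k)/2-1}\,\big(F_\Lambda(\gamma)-\varepsilon F_{\Lambda'}(\gamma)\big)
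\end{equation}
is $p$-integral for all $\gamma\in\Gamma(3p^\nu)$. Since $N\le k$ and $p\nmid\Phi(r)$, the last factor is divisible by $p$.

For $\Lambda'$, the quotient curve has period $\tau/p$ and $\widehat\phi^*v=pv$. Hence $F_{\Lambda'}(\gamma)$ is divisible by $p^j$. For $\Lambda$, the quotient has period $p\tau$, and with the evident identification
\[
\widehat\phi^*v=v,\qquad
\gamma_\Lambda=\begin{pmatrix}p&0\\0&1\end{pmatrix}\gamma\begin{pmatrix}p&0\\0&1\end{pmatrix}^{-1}.
\]
As $\gamma$ ranges over $\Gamma(3p^\nu)$, the elements $\gamma_\Lambda$ cover $\Gamma(3p^{\nu+1})$. So $c(\gamma)(v)\equiv0\pmod p$ on that subgroup. By Lemma \ref{lem:congruence}, the class of $c$ is divisible by $p$. This holds for infinitely many primes, and $H^1(\Gamma,\PPP)$ is finitely generated. Therefore the class of $c$ is torsion, and $F=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stack}}
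Write $\Omega=\Omega^\X_{1,n,\beta}(\alpha_1,\dots,\alpha_n)$. By linearity, we may assume that each insertion is supported on one component of $I$. If $N$ is even, then $\Omega$ has even degree and is tautological. For odd $N$, by Lemma \ref{lem:genusone} and Poincar\'e duality, it suffices to prove the following for each odd $k\geq 11$: a genus-one class with at most $k$ odd insertions pairs to zero with the level-$k$ part of $H^*(\M_{1,n})$. We use induction on $n$ and the two kinds of generators in Lemma \ref{lem:genusone}.

By the splitting axiom \cite[Section 5.3]{AGV}, the restriction of $\Omega$ to a separating divisor is a linear combination of products of a genus-zero class and a genus-one class with fewer markings. The spaces $\M_{0,m}$ have no odd cohomology. So, in a nonzero term, the insertion at the node can be odd only if one of the original odd insertions lies on the rational side. The genus-one factor therefore has at most $k$ odd insertions, and its level-$k$ part vanishes by induction.

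For the second kind of generator, let $\Omega'$ be the pushforward of $\Omega$ to $\M_{1,k}$. We must show that its level-$k$ part vanishes. This is automatic unless $\Omega'$ has degree $k$, that is, unless \eqref{eq:degree} holds. In that case the level-$k$ part is given by a cusp form of weight $k+1$ and its conjugate. Under the birational contraction to $E^j$, its Eichler--Shimura class is $F$; the parts of other levels do not contribute to $F$, by Hodge type. Since $F=0$ by Proposition \ref{prop:key}, the cusp form is zero. This proves Theorem \ref{thm:stack}, and with it Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:limit}
The bound on $N$ enters only through the exponent of $p$ in \eqref{eq:total}. Comparing \eqref{eq:odd} with \eqref{eq:even}, each odd insertion raises this exponent by $1/2$. Once $N\ge k+2$, the expression is $p$-integral whatever $F$ may be, and the congruence gives no information. The first case that the argument leaves open is that of the discriminant form and thirteen odd insertions.
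\end{remark}

\end{document}
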